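\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{A Contrast-Free Landscape Law with Sharp Constants\\ for Heterogeneous Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In strongly heterogeneous media, low-energy modes are observed to occupy the wells of the effective potential $W=1/u$, where $Au=\1$. We prove a two-sided form of this statement for graph Schr\"odinger operators and reaction--diffusion operators, with constants independent of the dimension, the geometry and the coefficient contrast. The spectral quantity that the landscape controls in this generality is the modal mass $\nu(E)=\sum_{\lambda_j\le E}\ip{\phi_j}{\1}^2$. We show that $\nu(\eta E)$ is at most $(1-\eta)^{-2}$ times the volume of $\{W\le E\}$, that this constant is optimal, and that the heat content gives a converse. We also bound the distance between the indicator of the wells and the low-energy projection of $\1$. Finally, we show that $\ip{\1}{A^{-p}\1}/\int u^p$ lies between $1$ and $p^p/\Gamma(p+1)^2$ for $0<p\le3$, for every integer $p$, and whenever $\lfloor p\rfloor$ is even. Both constants are optimal. For the remaining $p$, our bound is within $3.1\%$ of the optimal one.
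\end{abstract}

\section{Introduction}

A medium with insulating strips, absorbing layers and conducting chambers responds on widely separated time scales. Its slow modes sit in compartments that can be hard to read off from the coefficients. Localization-landscape theory looks for these compartments through one linear problem,
\begin{equation}
Au=\1 ,
\end{equation}
and treats the sublevel sets $K_E=\{1/u\le E\}$ as potential wells \cite{FM,ADFJM}. Garc\'ia-\'Avila \cite{GA} proposed this construction as a geometry for heterogeneous operators. The central finding there, obtained numerically for a two-well grid operator and a high-contrast reaction--diffusion operator, is that the wells predict where the low modes live. A theorem suited to such media needs constants that survive the contrast.

The known estimates of this kind go in one direction. The pointwise bound of Filoche and Mayboroda \cite{FM} and the Agmon estimates of \cite{ADFJM,FMT} show that low modes are small away from the wells. They do not show that a well carries any low-energy spectrum. Two-sided results are provided by the landscape law of David, Filoche and Mayboroda \cite{DFM}, its versions on lattices and graphs \cite{AFMWZ,SWZ}, and the eigenvalue bounds of Bachmann, Froese and Schraven \cite{BFS1,BFS2}. These concern eigenvalue counts and sums. Their constants depend on the dimension or on the regularity of the underlying space, and Section~\ref{sec:limits} shows that a count cannot be recovered from $u$ alone.

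We therefore weigh each mode by its overlap with the source. The resulting quantity is called effective modal mass in structural dynamics, and its density is the zero-momentum spectral function in the physics of cold atoms. Pelletier et al.\ \cite{Pel} conjectured, with numerical support, that the disorder-averaged spectral function is approximated by the histogram of $1/u$. The inverse moments $M_p=\ip{\1}{A^{-p}\1}$ of the modal mass are normalized exit-time moments, studied in \cite{DLM,HW}. For integer $p$, the bound $M_p\le\int u^p$ is a case of a matrix inequality conjectured by London \cite{Lon} and proved by Hoffman \cite{Hof}. In the other direction, Jensen's inequality for the exit time gives $M_p\ge\int u^p/\Gamma(p+1)$ when $p\ge1$.

This paper proves a two-sided law between well volume and modal mass that holds at every contrast. Theorem~\ref{thm:conf} improves the usual bound on the squared norm of a mode outside $K_E$ from $\lambda/E$ to $(\lambda/E)^2$. Theorem~\ref{thm:law} compares volume and modal mass energy by energy, and Theorem~\ref{thm:fill} makes the comparison in space. Theorem~\ref{thm:mom} gives the best constants for the moments, apart from a small factor on the intervals $(3,4),(5,6),\dots$. It improves the Jensen bound by a factor of order $e^p/\sqrt p$, and it gives a deterministic, integrated form of the conjecture in \cite{Pel}. To our knowledge these statements are new, except for the cases attributed below.

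\section{Operators, wells and modal mass}

\subsection{Matrices and differential operators}

Let $X$ be a finite set with masses $m_i>0$. We write $\int f=\sum_i m_if_i$ and $\ip fg=\int fg$, and $\|\cdot\|$ is the $L^2(m)$ norm. Given conductances $w_{ij}=w_{ji}\ge0$ and a potential $\sigma_i\ge0$, set
\begin{equation}\label{eq:A}
(Af)_i=\frac1{m_i}\sum_j w_{ij}(f_i-f_j)+\sigma_if_i .
\end{equation}
We assume only that $A$ is invertible. Dirichlet conditions are absorbed into $\sigma$. The energy form is
\begin{equation}\label{eq:form}
\En(f,g)=\ip{Af}{g}=\sum_{\{i,j\}}w_{ij}(f_i-f_j)(g_i-g_j)+\int\sigma fg ,
\qquad \En(f)=\En(f,f).
\end{equation}
The matrices $G=A^{-1}$ and $e^{-sA}$ have nonnegative entries, and $e^{-sA}\1\le\1$. We work with \eqref{eq:A} until Section~\ref{sec:cont}, where the results are transferred to $-\nabla\cdot(k\nabla)+\sigma$.

\subsection{Well volume, modal mass and heat content}

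Let $u=G\1>0$, $W=1/u$ and $K_E=\{W\le E\}$. Let $(\lambda_j,\phi_j)$ be orthonormal eigenpairs of $A$, and let $P_E$ project onto the modes with $\lambda_j\le E$. The well volume, the modal mass and the heat content are
\begin{equation}
V(E)=m(K_E),\qquad \nu(E)=\|P_E\1\|^2,\qquad
Q(s)=\ip{\1}{e^{-sA}\1}=\int e^{-s\lambda}\dd\nu(\lambda).
\end{equation}
Both $V$ and $\nu$ increase from $0$ to $m(X)$. The first needs one source solve, whereas the second involves the whole spectral decomposition. Their moments of order $-p$, for $p>0$, are
\begin{equation}\label{eq:moments}
I_p=\int u^p=p\int_0^\infty \frac{V(E)}{E^{p+1}}\dd E,\qquad
M_p=\ip{\1}{A^{-p}\1}=p\int_0^\infty \frac{\nu(E)}{E^{p+1}}\dd E .
\end{equation}

\subsection{Why the contrast drops out}

We use three classical facts \cite{FOT,FMT}. Each follows from \eqref{eq:form} term by term, so the sizes of the coefficients play no role.

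The first is the ground-state inequality. For $h>0$ we have $\En(f)\ge\En(h,f^2/h)$, that is,
\begin{equation}\label{eq:gs}
A\ge Ah/h\quad\text{as quadratic forms.}
\end{equation}
In particular $A\ge W$.

The second is an inequality of Stroock--Varopoulos type. Suppose $F(0)=0$ and $\Phi(r)=\int_0^rF'^2$ is finite. By Cauchy--Schwarz, $(F(x)-F(y))^2\le(x-y)(\Phi(x)-\Phi(y))$ for $x,y\ge0$. Hence
\begin{equation}\label{eq:chain}
\En(F(u))\le\En(u,\Phi(u))=\int\Phi(u).
\end{equation}

The third is the complete maximum principle. With $S=X\setminus K_E$,
\begin{equation}\label{eq:max}
G\1_S\le 1/E\quad\text{on all of }X .
\end{equation}
Indeed, $h=G\1_S\le u$, so $f=(h-1/E)_+$ vanishes on $S$. Then $\En(f)\le\En(h,f)=\ip{\1_S}{f}=0$, and $f=0$.

\section{The law for discrete operators}

\subsection{Low modes stay inside the wells}

\begin{theorem}\label{thm:conf}
For all $E>0$, $1\le q\le\infty$ and $f$,
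\[
\|f\|_{L^q(X\setminus K_E)}\le E^{-1}\|Af\|_{L^q(X)} .
\]
In particular, if $f=P_\lambda f$, then $\int_{X\setminus K_E}f^2\le(\lambda/E)^2\int f^2$.
\end{theorem}

\begin{proof}
Let $S=X\setminus K_E$ and $T=\1_SG$. This matrix has nonnegative entries, and $T\1=\1_Su\le1/E$. By \eqref{eq:max}, also $T^*\1=G\1_S\le1/E$. Schur's test bounds its norm on every $L^q$ by $1/E$. Apply this to $Af$.
\end{proof}

The case $q=\infty$ is the bound of \cite{FM}. For $q=2$, the inequality $A\ge W$ of \cite{ADFJM} gives only the first power of $\lambda/E$. The second power is optimal, as shown in Section~\ref{sec:limits}. Agmon estimates complement the theorem by giving decay at large distances from the wells.

\subsection{Well volume controls modal mass and heat retention}

\begin{theorem}\label{thm:law}
For all $E,s>0$ and $0<\eta<1$,
\begin{gather}
\nu(\eta E)\le(1-\eta)^{-2}\,V(E),\label{eq:upper}\\
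(1-sE/2)_+^2\,V(E)\le Q(s)\le(1-\eta)^{-2}\int e^{-\eta sW}.\label{eq:heat}
\end{gather}
In particular,
\[
\tfrac14\,\nu(E/2)\le V(E)\le4\int e^{-\lambda/E}\dd\nu(\lambda).
\]
The constant in \eqref{eq:upper} is optimal for every $\eta$.
\end{theorem}

The upper bound comes from following the source through repeated solves and removing, at each step, the part that lies in the wells. We state this step under weaker hypotheses, which will be needed later.

\begin{lemma}\label{lem:iter}
Let $G$ be any positive definite self-adjoint matrix on $L^2(m)$ with nonnegative entries. Define $A=G^{-1}$, $u$, $K_E$ and $P_E$ as above, and let $S=X\setminus K_E$. For $g=\1$ and for $g=\1_S$,
\[
\|P_{\eta E}\,g\|\le\frac{\eta E}{1-\eta}\,\|\1_{K_E}Gg\| .
\]
\end{lemma}

\begin{proof}
Let $T=\1_SG$ and $P=P_{\eta E}$. Since $Tg\le\1_Su\le g/E$, we have $0\le T^ng\le E^{-n}g$ for all $n$. The identity $I=A\1_{K_E}G+AT$ and the bound $\|PAf\|\le\eta E\|Pf\|$ give
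\[
\|PT^ng\|\le\eta E\,E^{-n}\|\1_{K_E}Gg\|+\eta E\,\|PT^{n+1}g\| .
\]
Iterate from $n=0$. After $N$ steps the remainder is at most $\eta^N\|g\|$, which tends to zero. The other terms form the stated geometric series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Lemma~\ref{lem:iter} and \eqref{eq:max} give
\begin{equation}\label{eq:leak}
\|P_{\eta E}\1_{X\setminus K_E}\|\le\frac{\eta}{1-\eta}\,V(E)^{1/2}.
\end{equation}
Adding $\|P_{\eta E}\1_{K_E}\|\le V(E)^{1/2}$ proves \eqref{eq:upper}. Inserting \eqref{eq:upper} in $Q(s)=\int_0^\infty se^{-sE}\nu(E)\dd E$ proves the upper bound in \eqref{eq:heat}.

For the lower bound, assume $K_E\ne\emptyset$ and $sE<2$. Let $h$ be the equilibrium potential of $K_E$, so that $h=1$ on $K_E$ and $Ah=0$ elsewhere. The maximum principle gives $0\le h\le1$, and hence $Ah\ge0$. Since $Ah$ is supported where $u\ge1/E$,
\[
\int h=\ip{Ah}{u}\ge E^{-1}\int Ah .
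\]
Therefore
\[
\ip{h}{\1-e^{-sA/2}\1}=\int_0^{s/2}\ip{Ah}{e^{-tA}\1}\dd t\le\frac s2\int Ah\le\frac{sE}2\int h .
\]
By Cauchy--Schwarz, $(1-sE/2)^2(\int h)^2\le\|h\|^2Q(s)\le Q(s)\int h$. Finally, $\int h\ge V(E)$. Optimality in \eqref{eq:upper} is proved in Section~\ref{sec:limits}.
\end{proof}

\subsection{Deep wells are filled by low modes}

The next result compares the wells with the low-energy eigenspace in space. Its right-hand sides involve only the landscape, so they can be evaluated without computing any eigenvalue. Connectivity refers to the edges with $w_{ij}>0$.

\begin{theorem}\label{thm:fill}
Let $E>0$ and $0<\eta<1$. If $C$ is a union of connected components of $K_E$, then
\begin{equation}\label{eq:single}
\|\1_C-P_E\1_C\|^2\le2\,m(C\setminus K_{\eta E})+\frac{2\eta}{1-\eta}\,m(C).
\end{equation}
Moreover,
\begin{equation}\label{eq:fill}
\|\1_{K_E}-P_E\1\|^2\le2\bigl[V(E/\eta)-V(\eta E)\bigr]+\frac{2\eta}{(1-\eta)^2}\,V(E/\eta).
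\end{equation}
\end{theorem}

\begin{proof}
Let $F$ equal $0$ on $[0,1/E]$, equal $1$ on $[1/(\eta E),\infty)$, and be affine in between. Then $\Phi\le\eta E/(1-\eta)$. Put $\chi=F(u)\1_C$. An edge leaving $C$ ends outside $K_E$, where $F(u)=\Phi(u)=0$. The proof of \eqref{eq:chain} therefore gives $\En(\chi)\le\int_C\Phi(u)$, and so
\[
\|(I-P_E)\chi\|^2\le\frac{\En(\chi)}{E}\le\frac{\eta}{1-\eta}\,m(C).
\]
Since $\|\1_C-\chi\|^2\le m(C\setminus K_{\eta E})$, this proves \eqref{eq:single}.

For \eqref{eq:fill}, use the orthogonal decomposition
\[
\1_{K_E}-P_E\1=(I-P_E)\1_{K_E}-P_E\1_{X\setminus K_E}.
\]
The first term is bounded by \eqref{eq:single}. By \eqref{eq:leak} at energy $E/\eta$, the second has norm at most $[V(E/\eta)-V(E)]^{1/2}+\frac{\eta}{1-\eta}V(E/\eta)^{1/2}$. Square and add.
\end{proof}

These bounds are informative for compartmentalized media, in which little mass has $W$ comparable to $E$. In that regime, each well is close to a combination of low modes, and the low-energy part of $\1$ is close to the indicator of the wells.

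\subsection{The moments obey sharp two-sided bounds}

Define
\[
c_p=\frac{p^p}{\Gamma(p+1)^2}.
\]
Put $\delta_p=\exp\bigl(-9/(32\lfloor p\rfloor^2)\bigr)$ if $p\in(3,4)\cup(5,6)\cup\cdots$, and $\delta_p=1$ otherwise. Thus $\delta_p>0.969$ for all $p$.

\begin{theorem}\label{thm:mom}
For every operator \eqref{eq:A},
\begin{align*}
c_p\,I_p&\le M_p\le I_p &&(0<p\le1),\\
I_p&\le M_p\le c_p\,I_p &&(1\le p\le2),\\
\delta_pc_p\,I_p&\le M_p\le I_p &&(p\ge2).
\end{align*}
For every $p>0$, the ratio $M_p/I_p$ takes the value $1$ and comes arbitrarily close to $c_p$.
\end{theorem}

For example, $c_{1/2}=2\sqrt2/\pi\approx0.90$, $c_{3/2}=4\sqrt6/(3\pi)\approx1.04$, $c_3=3/4$ and $c_4=4/9$. One source solve thus determines $M_{3/2}$ to within $4\%$, in any medium.

We need two lemmas. Both are tuned to be exact for the Bessel operator
\begin{equation}\label{eq:B}
Bf=-\frac rp f''+f'=-r^{p+1}\Bigl(\frac1p\,r^{-p}f'\Bigr)'
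\quad\text{on }L^2\bigl((0,\infty),r^{-p-1}\dd r\bigr),
\end{equation}
whose landscape is $u(r)=r$. Set
\[
b_s=\frac{p^s\,\Gamma(p+1-s)}{\Gamma(s+1)\,\Gamma(p+1)},\qquad 0\le s\le p .
\]
Then $b_0=1$, $b_1=1$ and $b_{p/2}^2=c_p$.

The first lemma compares the iterated landscapes $u_n=G^n\1$ with powers of $u$. It iterates a weighted inequality, in the spirit of the higher-order Rellich inequalities of Davies and Hinz \cite{DH}. Here the Lebesgue exponent is negative and changes at each step.

\begin{lemma}\label{lem:log}
Let $p>0$, let $\Ex f=I_p^{-1}\int u^pf$, and let $Z_n=u_n/(b_nu^n)$. Then $\Ex\log Z_n\ge0$ for every integer $0\le n\le(p+1)/2$.
\end{lemma}

\begin{proof}
We have $Z_0=Z_1=1$. For $2\le n\le(p+1)/2$, put
\[
\beta=\beta_n=-\frac{p(p+1-2n)}{n(n-1)}\le0,\qquad
\alpha=p+1-n\beta,\qquad
\kappa=\frac{b_{n-1}}{b_n}=\frac{n(p+1-n)}p\ge1 .
\]
Direct calculation gives
\[
1-\beta=\frac{(p-n)(p+1-n)}{n(n-1)},\qquad
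\kappa(\alpha-1)=n^2(1-\beta),\qquad
\alpha-\kappa\beta=2n(1-\beta).
\]
On the open positive quadrant, consider the vector field
\[
\Psi(x,y)=\bigl(\kappa x^{\alpha-1}y^\beta,\,-x^\alpha y^{\beta-1}\bigr).
\]
The quadratic form of its Jacobian, evaluated on the vector $(\xi x,\zeta y)$, is
\[
x^\alpha y^\beta\bigl[\kappa(\alpha-1)\xi^2-(\alpha-\kappa\beta)\xi\zeta+(1-\beta)\zeta^2\bigr]
=(1-\beta)\,x^\alpha y^\beta(\zeta-n\xi)^2\ge0 .
\]
The quadrant is convex, so $(\Psi(z)-\Psi(z'))\cdot(z-z')\ge0$. Also $\Psi(z)\cdot z=(\kappa-1)x^\alpha y^\beta\ge0$. Applying these facts to the points $(u(i),u_n(i))$ in \eqref{eq:form} gives
\[
0\le\En\bigl(u,\Psi_1(u,u_n)\bigr)+\En\bigl(u_n,\Psi_2(u,u_n)\bigr)
=\kappa\int u^{\alpha-1}u_n^\beta-\int u^\alpha u_n^{\beta-1}u_{n-1}.
\]
In normalized variables this reads
\begin{equation}\label{eq:step}
\Ex\bigl[Z_n^{\beta-1}(Z_{n-1}-Z_n)\bigr]\le0 .
\end{equation}

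Write $[Z]_\beta=(\Ex Z^\beta)^{1/\beta}$ and $[Z]_0=\exp\Ex\log Z$. These power means are nondecreasing in $\beta$. If $\beta<0$, convexity gives
\[
Z_{n-1}^\beta\ge Z_n^\beta+\beta Z_n^{\beta-1}(Z_{n-1}-Z_n),
\]
so \eqref{eq:step} implies $[Z_n]_\beta\ge[Z_{n-1}]_\beta$. If $\beta=0$, the same conclusion follows from $\log t\le t-1$. Since $\beta_n$ increases with $n$ in the stated range,
\[
[Z_n]_0\ge[Z_n]_{\beta_n}\ge[Z_{n-1}]_{\beta_{n-1}}\ge\dots\ge[Z_2]_{\beta_2}\ge[Z_1]_{\beta_2}=1 .\qedhere
\]
\end{proof}

The second lemma handles the fractional part of $p$.

\begin{lemma}\label{lem:frac}
Let $0<\theta<1$, $a\ge\theta$ and $p=2a-\theta$. Then
\[
\ip{u^a}{A^\theta u^a}\le p^{-\theta}\,\frac{\Gamma(a+1)^2}{\Gamma(a+1-\theta)^2}\,I_p .
\]
\end{lemma}

\begin{proof}
The spectral theorem gives the standard formula
\[
\ip{f}{A^\theta f}=\frac{\sin\pi\theta}{\pi}\int_0^\infty\mu^{\theta-1}
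\min_g\Bigl\{\|f-g\|^2+\mu^{-1}\En(g)\Bigr\}\dd\mu .
\]
Take $f=u^a$ and the trial function $g=\mu^{-a}F(\mu u)$, where $F(0)=0$. Apply \eqref{eq:chain}, and substitute $r=\mu u$ at each point of $X$. Using $\int_0^\infty\Phi\,r^{-p-1}\dd r=p^{-1}\int_0^\infty F'^2r^{-p}\dd r$, we obtain
\begin{equation}\label{eq:J}
\ip{u^a}{A^\theta u^a}\le\frac{\sin\pi\theta}{\pi}\,J\,I_p,\qquad
J=\int_0^\infty\frac{(r^a-F)^2}{r^{p+1}}\dd r+\frac1p\int_0^\infty\frac{F'^2}{r^{p}}\dd r .
\end{equation}

We build $F$ from the functions $\psi_s(r)=r^{p+1}s^{-p-2}e^{-pr/s}$, which satisfy $\partial_s\psi_s=-B\psi_s$. For $s,t>0$,
\begin{align}
\int_0^\infty\psi_s\psi_t\,r^{-p-1}\dd r&=p^{-p-2}\int_0^\infty\lambda^{p+1}e^{-(s+t)\lambda}\dd\lambda,\label{eq:k1}\\
\frac1p\int_0^\infty\psi_s'\psi_t'\,r^{-p}\dd r&=p^{-p-2}\int_0^\infty\lambda^{p+2}e^{-(s+t)\lambda}\dd\lambda .\label{eq:k2}
\end{align}
Both sides of \eqref{eq:k1} equal $\Gamma(p+2)\,(p(s+t))^{-p-2}$. Identity \eqref{eq:k2} follows by applying $-\partial_s$ and integrating by parts in $r$. Another Gamma integral gives
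\[
r^a=\gamma\int_0^\infty s^a\psi_s(r)\dd s,\qquad
\gamma=\frac{p^{p+1-a}}{\Gamma(a+1-\theta)} .
\]

Now choose
\[
F(r)=\gamma\int_0^\infty\varphi(s)\psi_s(r)\dd s,\qquad
\varphi(s)=\int_0^s t^ae^{t-s}\dd t .
\]
We have $0\le\varphi\le\min(s^a,s^{a+1})$, so $0\le F\le r^a$ and $F(0)=0$. The Laplace transform of $\varphi$ is
\[
\hat\varphi(\lambda)=\frac{\Gamma(a+1)\,\lambda^{-a-1}}{1+\lambda},
\]
and that of $s^a-\varphi\ge0$ is $\lambda\hat\varphi(\lambda)$.

Insert $F$ into $J$, using \eqref{eq:k1} and \eqref{eq:k2}. Tonelli's theorem applies to the first term. Fubini's theorem applies to the second, because the norm of $\psi_s'$ in $L^2(r^{-p}\dd r)$ is a multiple of $s^{-(p+3)/2}$, and
\[
\varphi(s)s^{-(p+3)/2}\le\min\bigl(s^{(\theta-3)/2},s^{(\theta-1)/2}\bigr)
\]
is integrable. The result is
\[
J=\gamma^2p^{-p-2}\int_0^\infty(\lambda^{p+3}+\lambda^{p+2})\,\hat\varphi(\lambda)^2\dd\lambda
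=p^{-\theta}\frac{\Gamma(a+1)^2}{\Gamma(a+1-\theta)^2}\int_0^\infty\frac{\lambda^{-\theta}}{1+\lambda}\dd\lambda .
\]
The last integral equals $\pi/\sin\pi\theta$, and \eqref{eq:J} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
All of $M_p$, $I_p$ and $c_p$ are continuous in $p$. Every positive integer is an endpoint of an interval $(2n,2n+1)$, so it suffices to treat noninteger $p$. We use the L\"owner--Heinz theorem: $0\le S\le T$ implies $S^\theta\le T^\theta$ for $0\le\theta\le1$.

\smallskip\noindent\emph{Step 1: the constant $1$.}
For $p<1$, the inequality $A\ge W$ gives $A^{-p}\le u^p$, so $M_p\le I_p$. For $1<p<2$, it gives
\[
M_p=\ip{u}{A^{2-p}u}\ge\int u^2W^{2-p}=I_p .
\]
For $p>2$, Lemma~\ref{lem:iter} with $g=\1$ and $\eta=1/2$ gives $\nu(E/2)\le E^2\int_{K_E}u^2$. By \eqref{eq:moments},
\[
M_p\le\frac{p\,2^p}{p-2}\,I_p .
\]
This bound holds for every $G$ allowed in Lemma~\ref{lem:iter}, and that class is closed under tensor products. Passing to $G^{\otimes N}$ replaces $M_p$ and $I_p$ by their $N$th powers. Taking $N$th roots and letting $N\to\infty$ gives $M_p\le I_p$.

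\smallskip\noindent\emph{Step 2: the upper bound for $1<p<2$.}
Apply Lemma~\ref{lem:frac} with $a=1$ and $\theta=2-p$. This gives $M_p\le p^{p-2}\Gamma(p)^{-2}I_p=c_pI_p$.

\smallskip\noindent\emph{Step 3: the lower bound for $p=2n+\theta$, with $n\ge0$ and $0<\theta<1$.}
Let $a=n+\theta$. Lemma~\ref{lem:log} and Jensen's inequality give $\ip{u_n}{u^a}=b_nI_p\,\Ex Z_n\ge b_nI_p$. By Cauchy--Schwarz and Lemma~\ref{lem:frac},
\[
M_p=\ip{u_n}{A^{-\theta}u_n}\ge\frac{\ip{u_n}{u^a}^2}{\ip{u^a}{A^\theta u^a}}
\ge\frac{b_n^2\,p^\theta\,(n!)^2}{\Gamma(a+1)^2}\,I_p=c_pI_p .
\]

\smallskip\noindent\emph{Step 4: the lower bound for $p=2n+1+\theta$, with $n\ge1$ and $0<\theta<1$.}
By \eqref{eq:gs}, $A\ge u_n/u_{n+1}$. Lemma~\ref{lem:log} applies to both $n$ and $n+1$. With Jensen's inequality, it gives
\[
M_p=\ip{u_{n+1}}{A^{1-\theta}u_{n+1}}\ge\int u_{n+1}^{1+\theta}u_n^{1-\theta}
\ge b_{n+1}^{1+\theta}b_n^{1-\theta}\,I_p .
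\]
It remains to compare this constant with $c_p=b_{p/2}^2$. Let $\ell(s)=\log b_s$ and $t=(1+\theta)/2$, so that $p/2=n+t$. The error formula for linear interpolation gives
\[
\log\frac{b_{n+1}^{1+\theta}b_n^{1-\theta}}{c_p}
=2\int_n^{n+1}\min\{(1-t)(s-n),\,t(n+1-s)\}\,\ell''(s)\dd s ,
\]
where
\[
\ell''(s)=\sum_{j\ge0}\bigl[(p+1-s+j)^{-2}-(s+1+j)^{-2}\bigr].
\]
For $s\ge p/2$ we have $\ell''(s)\ge0$. For $n\le s\le p/2$, the mean value theorem and the convexity of $x^{-3}$ give
\[
\ell''(s)\ge-2(p-2s)\sum_{j\ge n+1}j^{-3}\ge-\frac{p-2s}{(n+\frac12)^2}.
\]
Since $(1-t)t^3\le27/256$, the logarithm is at least
\[
-\frac{2(1-t)t^3}{3(n+\frac12)^2}\ge-\frac{9}{32(2n+1)^2}=\log\delta_p .
\]

\smallskip
The ratio $M_p/I_p$ equals $1$ when $X$ is a single point. That it approaches $c_p$ is Proposition~\ref{prop:sharp} below.
\end{proof}

\subsection{The form of the law cannot be strengthened in the obvious ways}\label{sec:limits}

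Two vertices suffice for the optimality claims made so far. Take masses $(\varepsilon,1)$, conductance $w_{12}=\varepsilon\omega$ and potential $\sigma=(0,b)$, with $0<\omega<b$. Then $u(2)=(1+\varepsilon)/b$ and $u(1)=u(2)+1/\omega$. The lowest eigenvalue satisfies $\lambda_1\le\omega$, and its eigenvector is
\[
\phi=\Bigl(1,\ \frac{\varepsilon\omega}{b+\varepsilon\omega-\lambda_1}\Bigr).
\]
Choose $\omega=\eta E$ and $b>E$, and let $\varepsilon\to0$. Then $\lambda_1\to\omega$, eventually $K_E=\{1\}$, and
\[
\frac{\nu(\eta E)}{V(E)}\ge\frac{\ip{\phi}{\1}^2}{\varepsilon\|\phi\|^2}\longrightarrow(1-\omega/b)^{-2}.
\]
Letting $b\downarrow E$ shows that \eqref{eq:upper} is optimal. Next take $\varepsilon=\omega=1$, $E=b/3$ and $b\to\infty$. The fraction of $\int\phi^2$ outside $K_E$ is then asymptotic to $(\lambda_1/E)^2/9$, so the exponent in Theorem~\ref{thm:conf} is optimal.

The smooth cutoff in the converse part of Theorem~\ref{thm:law} cannot be replaced by a sharp one. A universal bound $V(E)\le C\nu(CE)$ would give $I_p\le C^{p+1}M_p$ for all $p$. This contradicts Theorem~\ref{thm:mom}, because $c_p^{1/p}\to0$.

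Nor can modal mass be replaced by the number of modes. On a connected graph with $\sigma\equiv1$, the landscape is $u\equiv1$ for any conductances. Rescaling the conductances moves the number of eigenvalues below $2$ from $1$ to $|X|$ without changing $u$.

\section{Heterogeneous reaction--diffusion operators}\label{sec:cont}

Let $\Omega$ be a bounded connected Lipschitz domain, and consider
\begin{equation}\label{eq:rd}
A=-\nabla\cdot\bigl(k(x)\nabla\bigr)+\sigma(x).
\end{equation}
Here $k\ge k_0>0$ and $\sigma\ge0$ are bounded and measurable. We impose Dirichlet conditions on a part of the boundary of positive surface measure, and natural conditions on the rest. This is the continuum model of \cite{GA}. The operator is self-adjoint and bounded below by a positive constant. By the Beurling--Deny criteria, its semigroup is sub-Markovian \cite{FOT}. Only these properties are needed.

\begin{proposition}\label{prop:cont}
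Let $(X,m)$ be a standard finite measure space. Let $A\ge\lambda_1>0$ be self-adjoint on $L^2(m)$, with $e^{-sA}$ sub-Markovian. Then the inequalities of Theorems~\ref{thm:conf}, \ref{thm:law} and \ref{thm:mom}, and inequality \eqref{eq:fill}, hold for $A$ with the same constants. Moreover, for every $p>0$, its moments $M_p$ and $I_p$ are limits of those of matrices \eqref{eq:A}.
\end{proposition}

\begin{proof}
For $\varepsilon>0$, let
\[
A_\varepsilon=(G+\varepsilon)^{-1}=\varepsilon^{-1}\bigl(I-(I+\varepsilon A)^{-1}\bigr).
\]
This operator is bounded and coercive. The resolvent $(I+\varepsilon A)^{-1}$ is sub-Markovian. Hence $A_\varepsilon\1\ge0$, and $\ip{\1_S}{A_\varepsilon\1_{S'}}\le0$ for disjoint $S,S'$. The compression of $A_\varepsilon$ to the step functions of a finite partition therefore has the form \eqref{eq:A}. Extend its inverse by zero on the orthogonal complement. This extension has norm at most $\lambda_1^{-1}+\varepsilon$. By C\'ea's lemma, it converges strongly to $G+\varepsilon$ along a refining, generating sequence of partitions.

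A diagonal argument now gives uniformly bounded operators $G_j\to G$ strongly, each the extended inverse of a matrix \eqref{eq:A}. Their landscapes $u^{(j)}=G_j\1$ converge to $u$ in $L^2$, and almost everywhere along a subsequence. Continuous functions of $G_j$ converge strongly, so $M_p$ and $Q(s)$ converge. Theorem~\ref{thm:mom} at large integer exponents bounds $u^{(j)}$ in every $L^N$, $N<\infty$. Hence $I_p$ converges as well.

For all but countably many $E$, the projections $P_E$ converge strongly and the indicators $\1_{K_E}$ converge in $L^2$. So \eqref{eq:upper}, \eqref{eq:heat} and \eqref{eq:fill} pass to the limit outside a countable set of energies. They then hold for all $E$ by right continuity.

Finally, averaging over a partition is a contraction on $L^q$. Thus $\|\1_{\{u^{(j)}<1/E\}}G_jg\|_q\le\|g\|_q/E$ for $g\in L^2\cap L^q$. Passing to an almost everywhere convergent subsequence and using Fatou's lemma gives Theorem~\ref{thm:conf}.
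\end{proof}

The constant $c_p$ is already forced by one-dimensional media with power-law conductivity.

\begin{proposition}\label{prop:sharp}
Fix $p>0$. For the Dirichlet operator $-(x^{2+1/p}f')'$ on $(\varepsilon,1)$, the ratio $M_p/I_p$ tends to $c_p$ as $\varepsilon\to0$. Consequently, $c_p$ is also a limit of such ratios for matrices \eqref{eq:A}.
\end{proposition}

\begin{proof}
The ratio is unchanged when the operator or the measure is multiplied by a constant. After the substitution $x=r^{-p}$, we may therefore use the operator $B$ of \eqref{eq:B} on $(1,L)$, with Dirichlet conditions and $L=\varepsilon^{-1/p}$. Call it $B_L$.

If $R$ is the diffusion generated by $-B$, then $2pR$ is a squared Bessel process of dimension $-2p$. A squared Bessel process of dimension $d<2$, started at $z$, reaches zero at a time distributed as $z/(2Y)$, where $Y$ has the Gamma law of shape $1-d/2$ \cite{GY}. So the time $\tau$ at which $R$, started at $r$, reaches zero satisfies
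\[
\mathbf E_r\tau=r,\qquad \mathbf E_r\tau^p=\Gamma(p+1)\,c_p\,r^p .
\]
Let $\tau_L\le\tau$ be the exit time from $(1,L)$. Then
\[
B_L^{-1}\1(r)=\mathbf E_r\tau_L\le r,\qquad
B_L^{-p}\1(r)=\frac{\mathbf E_r\tau_L^p}{\Gamma(p+1)}\le c_pr^p .
\]
By scaling, $\tau_L/r$ has the law of the exit time from $(1/r,L/r)$ for the process started at $1$. By monotone convergence, both upper bounds are asymptotically attained, uniformly for $D\le r\le L/D$, as $D\to\infty$. Integrating against $r^{-p-1}\dd r$ gives $I_p\sim\log L$ and $M_p\sim c_p\log L$. The last claim follows from Proposition~\ref{prop:cont}.
\end{proof}

The results also apply directly to finite-element discretizations with lumped mass and nonpositive off-diagonal stiffness entries, since these have the form \eqref{eq:A}. We make no claim for consistent mass matrices.

\section{Conclusions}

The agreement between wells and low modes observed in \cite{GA} is an instance of a general law. Low modes are confined to the wells, deep wells are filled by low modes, and the volume of the wells controls modal mass and heat retention. No constant in these statements depends on the medium. The extreme ratios of moments come from a single isolated well and from a conductivity graded as a power law.

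The law has definite limits. It weighs modes rather than counting them, and so it complements the counting laws of \cite{DFM,AFMWZ,SWZ}. It does not address the attention and sparsification experiments of \cite{GA}. Finally, for $p\in(3,4)\cup(5,6)\cup\cdots$, we have only placed the best lower constant in $[\delta_pc_p,c_p]$, and we do not know whether it equals $c_p$.

\paragraph{Code availability}
No code or numerical experiments were used.

\begin{thebibliography}{99}
\bibitem{GA} J. Garc\'ia-\'Avila, Localization landscapes as operator-induced geometry for heterogeneous systems, arXiv:2609.13256 (2026).
\bibitem{FM} M. Filoche and S. Mayboroda, Universal mechanism for Anderson and weak localization, \emph{Proc. Natl. Acad. Sci. USA} 109 (2012), 14761--14766.
\bibitem{ADFJM} D. N. Arnold, G. David, M. Filoche, D. Jerison and S. Mayboroda, Localization of eigenfunctions via an effective potential, \emph{Comm. Partial Differential Equations} 44 (2019), 1186--1216.
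\bibitem{FMT} M. Filoche, S. Mayboroda and T. Tao, The effective potential of an $M$-matrix, \emph{J. Math. Phys.} 62 (2021), 041902.
\bibitem{DFM} G. David, M. Filoche and S. Mayboroda, The landscape law for the integrated density of states, \emph{Adv. Math.} 390 (2021), 107946.
\bibitem{AFMWZ} D. N. Arnold, M. Filoche, S. Mayboroda, W. Wang and S. Zhang, The landscape law for tight binding Hamiltonians, arXiv:2101.03282.
\bibitem{SWZ} L. Shou, W. Wang and S. Zhang, Landscape estimates of the integrated density of states for Jacobi operators on graphs, arXiv:2406.06794.
\bibitem{BFS1} S. Bachmann, R. Froese and S. Schraven, Counting eigenvalues of Schr\"odinger operators using the landscape function, arXiv:2306.03936.
\bibitem{BFS2} S. Bachmann, R. Froese and S. Schraven, Two-sided Lieb--Thirring bounds, arXiv:2403.19023.
\bibitem{Pel} P. Pelletier, D. Delande, V. Josse, A. Aspect, S. Mayboroda, D. Arnold and M. Filoche, Spectral functions and localization landscape theory in speckle potentials, arXiv:2111.13155.
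\bibitem{DLM} E. B. Dryden, J. J. Langford and P. McDonald, Exit time moments and eigenvalue estimates, arXiv:1608.08722.
\bibitem{HW} L.-J. Huang and T. Wang, Dirichlet eigenvalues and exit time moments for symmetric Markov processes, arXiv:2206.10229.
\bibitem{Lon} D. London, Two inequalities in nonnegative symmetric matrices, \emph{Pacific J. Math.} 16 (1966), 515--536.
\bibitem{Hof} A. J. Hoffman, Three observations on nonnegative matrices, \emph{J. Res. Nat. Bur. Standards} 71B (1967), 39--41.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{DH} E. B. Davies and A. M. Hinz, Explicit constants for Rellich inequalities in $L_p(\Omega)$, \emph{Math. Z.} 227 (1998), 511--523.
\bibitem{GY} A. G\"oing-Jaeschke and M. Yor, A survey and some generalizations of Bessel processes, \emph{Bernoulli} 9 (2003), 313--349.
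\end{thebibliography}

\end{document}
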